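\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\VFN}{\mathcal{V}^{\mathrm{FN}}_{\mathrm{sut}}}
\newcommand{\BSDA}{\widehat{\mathrm{BSDA}}}
\newcommand{\Cob}{\mathrm{Cob}^{\mathrm{sut}}_{2+1}}
\newcommand{\Ab}{\mathrm{Ab}^{\Z\text{-}\mathrm{gr}}_{\pm 1}}
\newcommand{\comb}{\mathrm{comb}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}

\title[The sutured Frohman--Nicas TQFT]{A short proof that the sutured Frohman--Nicas TQFT is symmetric monoidal}
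\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion and Rutter extended the Frohman--Nicas TQFT to sutured cobordisms, identified it with a signed count of bordered sutured Heegaard Floer generators, and proved that it is a symmetric monoidal functor. We give a short proof of these results, over $\Z$ and with no connectedness assumptions. The map of a cobordism is obtained by wedging together the relations in a presentation of its relative first homology and integrating out all generators except the outgoing ones. The gluing law is then Fubini's theorem, and the Floer generators are the terms in the expansion of the wedge product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Frohman--Nicas TQFT \cite{FN} (see also \cite{Don,Ker}) sends a closed surface to the exterior algebra of its first homology. Work of Petkova \cite{Pet} and Hom--Lidman--Watson \cite{HLW} relates it to the decategorification of bordered Heegaard Floer homology. For disconnected surfaces its gluing law acquires a factor that may be zero \cite{Ker}. Manion and Rutter \cite{MR} removed this defect by passing to sutured surfaces and cobordisms, as in Zarev's bordered sutured theory \cite{Zar}, where they obtained a symmetric monoidal functor. In this paper we derive their theorem, including the comparison with the Heegaard Floer count, from a single formula in exterior algebra. We take our definitions from \cite{MR} but use none of its results.

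\vspace{0.15in}
\noindent\textbf{Sutured Frohman--Nicas maps.} Manifolds are compact and oriented, and homology has integer coefficients.

\begin{definition}
A \emph{sutured surface} $(F,\Lambda)$ is a surface whose boundary is cut by a finite set $\Lambda$ into alternating parts $S^+$ and $S^-$. A \emph{sutured cobordism} $(Y,\Gamma)\colon (F_0,\Lambda_0)\to(F_1,\Lambda_1)$ is a 3-manifold with $-F_0\sqcup F_1$ embedded in its boundary, and with the rest of the boundary cut by a 1-manifold $\Gamma$ into alternating parts $R^+$ and $R^-$, where $\partial\Gamma=\Lambda_0\sqcup\Lambda_1$ and $R^\pm\cap F_i=S_i^\pm$. Every component of a sutured surface must meet both $S^+$ and $S^-$, and every component of a sutured cobordism must meet both $R^+$ and $R^-$.
\end{definition}

For a sutured cobordism, write
\[
V_i=H_1(F_i,S_i^+),\qquad n_i=\rank V_i,\qquad K=n_0+n_1+\chi(Y,R^+),\qquad c=K-n_0,
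\]
and let $i_*\colon V_0\oplus V_1\to H_1(Y,R^+)$ be induced by inclusion. The groups $V_i$ are free. If $H_2(Y,R^+)=H_2(Y,R^-)=0$, then $H_1(Y,F_1\cup R^+\cup F_0)$ is finite and $\ker i_*$ has a basis $v_1,\dots,v_K$ (see Lemma~\ref{lem:homology}). In this case set
\[
|K_{Y,\Gamma}|=\pm\,|H_1(Y,F_1\cup R^+\cup F_0)|\;v_1\wedge\dots\wedge v_K,
\]
and in all other cases set $|K_{Y,\Gamma}|=0$. This element lies in $\wedge^*(V_0\oplus V_1)$, which we identify with $\wedge^*V_0\otimes\wedge^*V_1$ by $u\wedge v\leftrightarrow u\otimes v$. Tensor products of homogeneous maps follow the rule
\begin{equation}\label{eq:signrule}
(f\otimes g)(x\otimes y)=(-1)^{|f||y|}f(x)\otimes g(y).
\end{equation}

\begin{definition}
Let $\varepsilon\colon\wedge^*V_0\otimes\wedge^*V_0\to\Z$ be the map of degree $-n_0$ taking $x\otimes u$ to the coefficient of a fixed generator of $\wedge^{n_0}V_0$ in $x\wedge u$. The \emph{sutured Frohman--Nicas map}, which has degree $c$ and is defined up to sign, is
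\[
\VFN(Y,\Gamma)\colon\wedge^*V_0\to\wedge^*V_1,\qquad x\mapsto(\varepsilon\otimes\id)(x\otimes|K_{Y,\Gamma}|).
\]
\end{definition}

\vspace{0.15in}
\noindent\textbf{Main results.} A Heegaard diagram for $(Y,\Gamma)$, with its curves ordered and oriented, gives a second map $\wedge^*V_0\to\wedge^*V_1$ by a signed count of generators. We write $\Xi$ for these choices and recall the count in Definition~\ref{def:BSDA}.

\begin{theorem}[{\cite[Theorem 1.7]{MR}}]\label{thm:BSDA}
For every sutured cobordism and every set of choices $\Xi$,
\[
[\BSDA(Y,\Gamma;\Xi)]^{\Z}_{\comb}=\pm\,\VFN(Y,\Gamma).
\]
In particular, the left side depends on $\Xi$ only through an overall sign.
\end{theorem}

The category $\Cob$ has an object $(F,\Lambda)[d]$ for each sutured surface and each $d\in\Z$. Its morphisms are isomorphism classes of sutured cobordisms, with no condition on the integers $d$. Its monoidal product takes disjoint unions and adds the integers. Its identities, associators, unitors and symmetrizers are the mapping cylinders of the canonical diffeomorphisms.

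The category $\Ab$ consists of $\Z$-graded abelian groups and homogeneous maps of any degree, taken up to sign. It has the usual tensor product on objects, the rule \eqref{eq:signrule} on morphisms, and the symmetrizer $\tau(x\otimes y)=(-1)^{|x||y|}y\otimes x$.

\begin{theorem}[{\cite[Theorem 1.14]{MR}}]\label{thm:monoidal}
Send $(F,\Lambda)[d]$ to $\wedge^*H_1(F,S^+)$, with $\wedge^k$ placed in degree $k-d$, and send $(Y,\Gamma)$ to $\VFN(Y,\Gamma)$, or equivalently to $[\BSDA(Y,\Gamma;\Xi)]^{\Z}_{\comb}$. Together with the maps
\begin{align*}
\Phi\colon\VFN((F,\Lambda)[d])\otimes\VFN((F',\Lambda')[d'])&\to\VFN((F\sqcup F',\Lambda\sqcup\Lambda')[d+d']),\\
x\otimes x'&\mapsto(-1)^{dk'}x\wedge x'\qquad(x'\in\wedge^{k'}),
\end{align*}
this assignment is a symmetric monoidal functor $\Cob\to\Ab$.
\end{theorem}

Both theorems come from Proposition~\ref{prop:formula}. Present $H_1(Y,R^+)$ as a quotient of $V_0\oplus V_1\oplus Q$, with $Q$ free, by $m=K+\rank Q$ relations $r_1,\dots,r_m$. The proposition says that
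\[
\VFN(Y,\Gamma)(x)=\pm\int_{V_0\oplus Q}x\wedge r_1\wedge\dots\wedge r_m,
\]
where the integral extracts the coefficient of the top exterior power of $V_0\oplus Q$. A Heegaard diagram gives such a presentation, with one relation for each $\alpha$-curve, and multiplying out proves Theorem~\ref{thm:BSDA}. Gluing and disjoint union both concatenate lists of relations, and this leads to Theorem~\ref{thm:monoidal}.

\vspace{0.15in}
\noindent\textbf{Additional remarks.}

\begin{remark}
The proof in \cite{MR} puts Heegaard diagrams in a normal form and builds CW structures adapted to it. It then constructs a sutured Alexander functor, shows by a Schanuel-type argument that this functor is independent of presentations, and treats cobordisms with empty input first. Gluing, identities, the passage to nonempty input, disjoint unions and symmetrizers each require a count of crossings in strand diagrams. Here there is no normal form or intermediate functor, and the crossing counts are replaced by the rules of Lemma~\ref{lem:rules}. Independence of the presentation needs no separate proof, since the left side of our formula is already an invariant. Heegaard diagrams play no part in the proof that $\VFN$ is a symmetric monoidal functor. We do not discuss the separate results of \cite{MR} on $\mathrm{Spin}^c$ structures.
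\end{remark}

\begin{remark}
The ingredients have the following sources.
\begin{itemize}
\item The integral and its rules are due to Berezin \cite{Ber}.
\item Wedging the relations of a presentation of prescribed deficiency is the idea behind Lescop's Alexander function \cite{Les}. The closest earlier argument is that of Florens and Massuyeau \cite[Lemmas 2.4 and 2.5]{FM}, who make this function into a monoidal functor for connected surfaces with one boundary circle. They glue presentations by Mayer--Vietoris, as we do. They keep two copies of the middle surface's generators and expand over subsets; because we put both ends among the generators and define the map directly, that expansion is unnecessary.
\item Gluing by contracting the shared generators in an exterior algebra appears in Archibald's Alexander invariant of tangles \cite{Arc}, developed with Bar-Natan; see also \cite{Hal}.
\item The change of basis in the proof of Proposition~\ref{prop:formula} is a version of the block reduction in the proof of \cite[Lemma 1.9]{MR}, a lemma modeled on \cite[Theorem 4]{Pet}.
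\end{itemize}
A different construction for connected surfaces, using configuration spaces and a presentation of the cobordism category, was given recently by Andreev \cite{And}.
\end{remark}

\vspace{0.15in}
\noindent\textbf{Organization.} Section~\ref{sec:background} collects standard facts on homology and exterior algebras. We prove the integral formula in Section~\ref{sec:formula}, Theorem~\ref{thm:BSDA} in Section~\ref{sec:BSDA}, and Theorem~\ref{thm:monoidal} in Section~\ref{sec:monoidal}.

\section{Background}\label{sec:background}

\subsection{Homology of sutured surfaces and cobordisms}

We use Poincar\'e--Lefschetz duality in the following form \cite[Theorem 3.43]{Hat}. If the boundary of a compact oriented $n$-manifold $M$ is the union of two compact $(n-1)$-manifolds $A$ and $B$ with $A\cap B=\partial A=\partial B$, then $H_{n-j}(M,A)\cong H^j(M,B)$. In particular, $H_{n-1}(M,A)\cong\operatorname{Hom}(H_1(M,B),\Z)$ is free. Also, $H_0(M,A)=H_n(M,A)=0$ if every component of $M$ meets both $A$ and $B$.

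\begin{lemma}\label{lem:homology}
For a sutured surface, $H_*(F,S^+)$ is free and concentrated in degree $1$. For a sutured cobordism, with $b_j=\rank H_j(Y,R^+)$, the following hold.
\begin{enumerate}
\item[(a)] The group $H_2(Y,R^+)$ is free, and $\chi(Y,R^+)=b_2-b_1$.
\item[(b)] We have $\coker i_*\cong H_1(Y,F_1\cup R^+\cup F_0)$, and this group is finite exactly when $H_2(Y,R^-)=0$.
\item[(c)] If $\coker i_*$ is finite, then $\rank\ker i_*=K-b_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (a) follow from duality. By excision, the pair $(F_1\cup R^+\cup F_0,R^+)$ has $H_1=V_0\oplus V_1$ and $H_0=0$. The exact sequence of the triple $(Y,F_1\cup R^+\cup F_0,R^+)$ therefore gives the isomorphism in (b), and duality gives $H_2(Y,R^-)\cong\operatorname{Hom}(\coker i_*,\Z)$. In (c), the rank is $n_0+n_1-b_1=K-b_2$.
\end{proof}

\subsection{Integration in exterior algebras}

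Free abelian groups will have finite rank. The symbol $\doteq$ means equality up to an overall sign, that is, a sign independent of the element to which a map is applied.

Let $U$ and $W$ be free, and choose a generator $\Omega$ of the top exterior power of $W$. Define the linear map $\int_W\colon\wedge^*(U\oplus W)\to\wedge^*U$ by
\[
\int_W u\wedge\Omega=u,\qquad\int_W u\wedge w=0\qquad(u\in\wedge^*U,\ w\in\wedge^jW,\ j<\rank W).
\]
It depends on $\Omega$ only through an overall sign. It is compatible with adding direct summands to $U$, so we omit $U$ from the notation.

\begin{lemma}\label{lem:rules}
The integral obeys the following rules.
\begin{enumerate}
\item[(a)] For $u\in\wedge^jU$ and $z\in\wedge^*(U\oplus W)$,
\[
\int_W u\wedge z=u\wedge\int_W z,\qquad\int_W z\wedge u=(-1)^{j\rank W}\Big(\int_W z\Big)\wedge u.
\]
\item[(b)] \textup{(Fubini)} We have $\int_W\int_{W'}\doteq\int_{W\oplus W'}$.
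\item[(c)] Let $e_1,\dots,e_n$ be a basis of $W$, let $f\colon W\to U$ be linear, and put $\delta_f=(e_1-fe_1)\wedge\dots\wedge(e_n-fe_n)$. Then $\int_W x\wedge\delta_f\doteq(\wedge^*f)(x)$ for $x\in\wedge^*W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate on monomials; the sign in (a) comes from moving $u$ past $\Omega$. For (c), the element $x-(\wedge^*f)(x)$ lies in the ideal generated by the $e_j-fe_j$, and this ideal annihilates $\delta_f$. So we may replace $x$ by $(\wedge^*f)(x)$ in the integral. Now apply (a), noting that $\int_W\delta_f=\int_We_1\wedge\dots\wedge e_n=\pm1$.
\end{proof}

\section{Sutured Frohman--Nicas maps from presentations}\label{sec:formula}

\begin{definition}
A \emph{presentation} of $(Y,\Gamma)$ is a free abelian group $Q$ of rank $q$, together with a list of $m=K+q$ elements $r_1,\dots,r_m$ of $V_0\oplus V_1\oplus Q$, such that $i_*$ extends to a surjection
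\[
V_0\oplus V_1\oplus Q\to H_1(Y,R^+)
\]
whose kernel is spanned by the $r_j$. The $r_j$ may be linearly dependent. We write $\rho=r_1\wedge\dots\wedge r_m$.
\end{definition}

Presentations exist. Indeed, choose any surjection of this form. Its kernel is free of rank $n_0+n_1+q-b_1=K+q-b_2$, so we can list a basis of the kernel followed by $b_2$ zeros.

\begin{proposition}\label{prop:formula}
For every presentation of $(Y,\Gamma)$, we have $\int_Q\rho=\pm|K_{Y,\Gamma}|$ and
\begin{equation}\label{eq:formula}
\VFN(Y,\Gamma)(x)\doteq\int_{V_0\oplus Q}x\wedge\rho.
\end{equation}
\end{proposition}

\begin{proof}
Let $p\colon\Z^m\to Q$ send the $j$th basis vector to the $Q$-component $\bar r_j$ of $r_j$. Then $\coker p\cong\coker i_*$. If this group is infinite, any $q$ of the $\bar r_j$ have zero wedge product, so $\int_Q\rho=0$. In this case $|K_{Y,\Gamma}|=0$ too, by Lemma~\ref{lem:homology}(b).

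Suppose that it is finite. Then $\ker p$ is a direct summand of $\Z^m$ of rank $m-q=K$. A change of basis in $\Z^m$ affects $\rho$ only by a sign, so we may assume that the first $K$ basis vectors span $\ker p$. A combination of the $r_j$ lies in $V_0\oplus V_1$ exactly when its vector of coefficients lies in $\ker p$. Hence $r_1,\dots,r_K$ lie in $V_0\oplus V_1$ and span $\ker i_*$. The remaining $\bar r_{K+1},\dots,\bar r_m$ are the columns of a square presentation matrix for $\coker i_*$, whose determinant is $\pm|\coker i_*|$. Therefore
\[
\int_Q\rho=r_1\wedge\dots\wedge r_K\wedge\int_Q\bar r_{K+1}\wedge\dots\wedge\bar r_m=\pm|\coker i_*|\;r_1\wedge\dots\wedge r_K.
\]
By Lemma~\ref{lem:homology}, the spanning list $r_1,\dots,r_K$ is a basis of $\ker i_*$ if $H_2(Y,R^+)=0$, and is linearly dependent otherwise. In both cases the right side is $\pm|K_{Y,\Gamma}|$.

Finally, for $x,u\in\wedge^*V_0$ and $v\in\wedge^jV_1$, the rule \eqref{eq:signrule} and Lemma~\ref{lem:rules}(a) give
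\[
(\varepsilon\otimes\id)(x\otimes u\otimes v)=(-1)^{n_0j}\varepsilon(x\otimes u)\,v=\int_{V_0}x\wedge u\wedge v.
\]
Thus $\VFN(Y,\Gamma)(x)\doteq\int_{V_0}x\wedge\int_Q\rho$, which is \eqref{eq:formula} by Lemma~\ref{lem:rules}(a) and (b).
\end{proof}

\section{\texorpdfstring{$[\BSDA]$}{[BSDA]} as an integral}\label{sec:BSDA}

\subsection{Heegaard diagrams and generators}

We recall the definitions of \cite[Sections 2 and 4]{MR}, which are based on \cite{Zar,HLW}.

An \emph{$\alpha$-arc diagram} for $(F,\Lambda)$ describes $F$ as $\Zb\times[0,1]$, for a compact oriented 1-manifold $\Zb$, with bands attached along $\Zb\times\{1\}$ and with $S^+=(\Zb\times\{0\})\cup(\partial\Zb\times[0,\frac12])$. The cores of the bands are the \emph{matching arcs}. Once they are ordered, oriented, and prolonged vertically to $\Zb\times\{0\}$, they form a basis of $H_1(F,S^+)$. Fix such data for $F_0$ and $F_1$, and call the resulting bases $(\gamma^{\inc}_j)$ and $(\gamma^{\out}_j)$. A set of indices used as a subscript, as in $\gamma^{\inc}_I$, denotes a wedge product in increasing order.

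An \emph{$\alpha$-$\alpha$ bordered sutured Heegaard diagram} is a surface $\Sigma$, with $-\Zb_0\sqcup\Zb_1$ embedded in $\partial\Sigma$, that carries two mutually transverse families of disjoint embedded curves. One family consists of interior circles $\beta_1,\dots,\beta_b$. The other is
\begin{equation}\label{eq:order}
\alpha^{\out}_1,\dots,\alpha^{\out}_{n_1},\quad\alpha^c_1,\dots,\alpha^c_a,\quad\alpha^{\inc}_1,\dots,\alpha^{\inc}_{n_0},
\end{equation}
where the $\alpha^c_j$ are interior circles, and $\alpha^{\out}_j$ and $\alpha^{\inc}_j$ are properly embedded arcs joining the ends of the $j$th matching arc in $\Zb_1$ and $\Zb_0$ respectively. The diagram \emph{represents} $(Y,\Gamma)$ if:
\begin{itemize}
\item $Y$ is $\Sigma\times[0,1]$ with 2-handles attached along all $\beta_i\times\{0\}$ and $\alpha^c_j\times\{1\}$;
\item $F_0$ is the union of $\Zb_0\times[0,1]$ with bands in $\Sigma\times\{1\}$ whose cores are the $\alpha^{\inc}_j$, and likewise for $F_1$, $\Zb_1$ and the $\alpha^{\out}_j$;
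\item $R^+$ is the result of surgering $\Sigma\times\{0\}$ along the $\beta_i$, together with the closure of $(\partial\Sigma\setminus(\Zb_0\cup\Zb_1))\times[0,\frac12]$.
\end{itemize}
A \emph{set of choices} $\Xi$ consists of all these data, including orderings and orientations of the circles. Each $\alpha^{\out}_j$ is oriented like its matching arc, and each $\alpha^{\inc}_j$ is oriented oppositely to its matching arc.

\begin{remark}
The proofs apply to any given $\Xi$. That one exists is standard handle theory. The conditions on components allow $F_i$ to be built from a collar of $S_i^+$ with 1-handles only, and $Y$ from a collar of $R^+$ with 1-handles followed by 2-handles (cf.\ \cite[Proposition 2.13]{Juh}). Take $\Sigma$ to be the level between the two kinds of handles, and isotope the disks that the 2-handles contribute to $F_1\cup R^-\cup F_0$ into $R^-$.
\end{remark}

A \emph{generator} $\x$ is a set of intersection points of the two families with exactly one point on each circle and at most one on each arc. Let $I(\x)$ index the incoming arcs that contain a point of $\x$, and let $J(\x)$ index the outgoing arcs that do not. The generator matches the $\beta_i$ with the occupied $\alpha$-curves; using the order \eqref{eq:order}, this is a permutation $\sigma_{\x}$ of $b$ letters. Let $s(\x)$ be the product of the local intersection signs $\beta\cdot\alpha$ at the points of $\x$. For $J\subset\{1,\dots,n_1\}$ with complement $J^c$, let $\inv(J)$ be the number of pairs $(j,j')\in J\times J^c$ with $j>j'$.

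\begin{definition}[{\cite[Definition 4.3]{MR}}]\label{def:BSDA}
The map $[\BSDA(Y,\Gamma;\Xi)]^{\Z}_{\comb}$ is given, for $|I|=k$, by
\[
\gamma^{\inc}_I\longmapsto\sum_{\x\,:\,I(\x)=I}(-1)^{\inv(J(\x))+ak+n_1k}\,\operatorname{sgn}(\sigma_{\x})\,s(\x)\;\gamma^{\out}_{J(\x)}.
\]
\end{definition}

\subsection{The presentation given by a Heegaard diagram}

Let $Q$ be the free abelian group on $\beta_1,\dots,\beta_b$, with $\Omega=\beta_1\wedge\dots\wedge\beta_b$. For an $\alpha$-curve, put $[\alpha]=\sum_i(\beta_i\cdot\alpha)\,\beta_i\in Q$.

\begin{lemma}\label{lem:heegaard}
The group $Q$ and the elements
\[
\gamma^{\out}_j-[\alpha^{\out}_j]\quad(1\le j\le n_1),\qquad[\alpha^c_j]\quad(1\le j\le a),\qquad\gamma^{\inc}_j+[\alpha^{\inc}_j]\quad(1\le j\le n_0)
\]
form a presentation of $(Y,\Gamma)$.
\end{lemma}

\begin{proof}
Let $C$ be the union of $\Sigma\times[0,1]$ with the $\beta$ handles. Turning these handles upside down exhibits $C$ as a collar of $R^+$ with $b$ 1-handles attached, whose cocores are disks bounded by the $\beta_i\times\{1\}$. So $H_*(C,R^+)$ is concentrated in degree $1$, where intersection numbers with these disks identify it with $Q$. Coorient the disks so that a curve on $\Sigma$ meets the $i$th disk with the signs $\beta_i\cdot\alpha$. Then an $\alpha$-circle, or an $\alpha$-arc prolonged vertically to $R^+$, has class $[\alpha]$.

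Attaching the $\alpha$ handles gives
\[
H_1(Y,R^+)=Q/\langle[\alpha^c_1],\dots,[\alpha^c_a]\rangle,\qquad\chi(Y,R^+)=a-b.
\]
By the orientation convention, $i_*\gamma^{\out}_j$ and $i_*\gamma^{\inc}_j$ are the classes of $[\alpha^{\out}_j]$ and $-[\alpha^{\inc}_j]$. The listed elements therefore span the kernel of $V_0\oplus V_1\oplus Q\to H_1(Y,R^+)$, and there are $n_1+a+n_0=K+b$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BSDA}]
Write $\rho=\rho^{\out}\wedge\rho^c\wedge\rho^{\inc}$ according to the three kinds of relation in Lemma~\ref{lem:heegaard}. Note that $\rho^{\inc}=\delta_f$, where $f(\gamma^{\inc}_j)=-[\alpha^{\inc}_j]$. Let $|I|=k$. In \eqref{eq:formula}, move $\gamma^{\inc}_I$ past $\rho^{\out}\wedge\rho^c$ and apply Lemma~\ref{lem:rules}:
\begin{align*}
\VFN(Y,\Gamma)(\gamma^{\inc}_I)
&\doteq(-1)^{ak+n_1k}\int_Q\rho^{\out}\wedge\rho^c\wedge\int_{V_0}\gamma^{\inc}_I\wedge\rho^{\inc}\\
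&\doteq(-1)^{ak+n_1k+k}\int_Q\rho^{\out}\wedge\rho^c\wedge[\alpha^{\inc}]_I.
\end{align*}
Now substitute the expansion
\[
\rho^{\out}=\sum_J(-1)^{\inv(J)+|J^c|}\,\gamma^{\out}_J\wedge[\alpha^{\out}]_{J^c}.
\]
Only terms with $|J^c|+a+k=b$ survive integration, so $(-1)^{k+|J^c|}=(-1)^{b-a}$ is an overall sign. We obtain
\[
\VFN(Y,\Gamma)(\gamma^{\inc}_I)\doteq\sum_J(-1)^{\inv(J)+ak+n_1k}\Big(\int_Q[\alpha^{\out}]_{J^c}\wedge\rho^c\wedge[\alpha^{\inc}]_I\Big)\gamma^{\out}_J.
\]
When $|J^c|+a+k=b$, the last integral is the determinant of the matrix of intersection numbers of the $\beta_i$ with the $\alpha$-curves that occur in it, in the order \eqref{eq:order}. Expand this determinant over permutations, and write each entry as a sum of local signs. The result is $\sum\operatorname{sgn}(\sigma_{\x})s(\x)$, summed over the generators with $I(\x)=I$ and $J(\x)=J$. For other $J$ there are no such generators. This is Definition~\ref{def:BSDA}.
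\end{proof}

\section{Symmetric monoidal structure}\label{sec:monoidal}

\subsection{Cylinders, gluing and disjoint unions}

We abbreviate $\VFN(Y,\Gamma)$ to $T_Y$. Primes mark the data of a second cobordism $(Y',\Gamma')$.

\begin{proposition}\label{prop:functor}
The maps $T_Y$ have the following properties.
\begin{enumerate}
\item[(a)] If $Y$ is the mapping cylinder of an isomorphism $\varphi\colon F_0\to F_1$ of sutured surfaces, then $T_Y\doteq\wedge^*\varphi_*$.
\item[(b)] For $Y\colon F_0\to F_1$ and $Y'\colon F_1\to F_2$, we have $T_{Y'\circ Y}\doteq T_{Y'}\circ T_Y$.
\item[(c)] For any $Y$ and $Y'$, and for $x\in\wedge^*V_0$ and $x'\in\wedge^{k'}V_0'$,
\[
T_{Y\sqcup Y'}(x\wedge x')\doteq(-1)^{ck'}\,T_Y(x)\wedge T_{Y'}(x').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The pair $(Y,R^+)$ deformation retracts to $(F_1,S_1^+)$, so $K=n_0$. Thus $Q=0$ and the relations $e_j-\varphi_*e_j$, for a basis $(e_j)$ of $V_0$, form a presentation. Apply \eqref{eq:formula} and Lemma~\ref{lem:rules}(c).

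(b) Choose presentations of $Y$ and $Y'$, and put $Y''=Y'\circ Y$. Since $H_0(F_1,S_1^+)=0$, the relative Mayer--Vietoris sequence contains
\[
V_1\longrightarrow H_1(Y,R^+)\oplus H_1(Y',R'^+)\longrightarrow H_1(Y'',R''^+)\longrightarrow0.
\]
So $H_1(Y'',R''^+)$ is obtained from the direct sum by identifying the two images of each element of $V_1$. It is therefore the quotient of $V_0\oplus V_2\oplus Q''$, where $Q''=Q\oplus V_1\oplus Q'$, by the $r_j$ and $r'_j$ together. Also $\chi(Y'',R''^+)=\chi(Y,R^+)+\chi(Y',R'^+)+n_1$, which gives $K''=K+K'-n_1$ and hence $m+m'=K''+\rank Q''$. The concatenated list is thus a presentation of $Y''$. By \eqref{eq:formula} and Lemma~\ref{lem:rules},
\[
T_{Y'}(T_Y(x))\doteq\int_{V_1\oplus Q'}\Big(\int_{V_0\oplus Q}x\wedge\rho\Big)\wedge\rho'\doteq\int_{V_0\oplus Q''}x\wedge\rho\wedge\rho'\doteq T_{Y''}(x).
\]
Here moving $\rho'$ under the inner integral costs $(-1)^{m'(n_0+q)}$, which does not depend on $x$.

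(c) Concatenating presentations of $Y$ and $Y'$ gives a presentation of $Y\sqcup Y'$. Since $T_{Y'}(x')$ has degree $k'+c'$, the same rules give
\begin{align*}
T_{Y\sqcup Y'}(x\wedge x')&\doteq\int_{V_0\oplus Q}\int_{V_0'\oplus Q'}x\wedge x'\wedge\rho\wedge\rho'
\doteq(-1)^{mk'}\int_{V_0\oplus Q}x\wedge\rho\wedge T_{Y'}(x')\\
&\doteq(-1)^{mk'+(n_0+q)(k'+c')}\,T_Y(x)\wedge T_{Y'}(x').
\end{align*}
The claim follows because $m-n_0-q=c$.
\end{proof}

\subsection{The functor \texorpdfstring{$\VFN$}{V}}

We first note why the two categories are symmetric monoidal. In $\Cob$, gluing commutes with disjoint union, and composing with a mapping cylinder only reparametrizes an end. Naturality and coherence are therefore inherited from disjoint union of manifolds. In $\Ab$, the rule \eqref{eq:signrule} is compatible with the usual associators and unitors, and it gives
\[
(f'\otimes g')(f\otimes g)=(-1)^{|f'||g|}f'f\otimes g'g,\qquad\tau\,(f\otimes g)=(-1)^{|f||g|}(g\otimes f)\,\tau.
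\]
Both signs are overall signs. The coherence diagrams involve only maps of degree zero, so they are the usual ones for graded abelian groups.

\begin{proof}[Proof of Theorem~\ref{thm:monoidal}]
The two descriptions of the morphisms agree by Theorem~\ref{thm:BSDA}. The map $T_Y$ is defined homologically, so it depends only on the isomorphism class of $(Y,\Gamma)$. By Proposition~\ref{prop:functor}(a) and (b), we have a functor. It sends $\emptyset[0]$ to $\Z$, and each $\Phi$ is an isomorphism of degree zero. By Proposition~\ref{prop:functor}(a), the functor sends the associators, unitors and symmetrizers of $\Cob$ to the isomorphisms of exterior algebras induced by regrouping and reordering direct sums. It remains to check three conditions on $\Phi$. Let $x,x',x''$ have exterior degrees $k,k',k''$.

\emph{Naturality.} Take $Y\colon F_0[d_0]\to F_1[d_1]$ and $Y'\colon F'_0[d'_0]\to F'_1[d'_1]$. With the shifts, $T_Y$ has degree $c+d_0-d_1$ and $x'$ has degree $k'-d_0'$. Hence
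\begin{align*}
\Phi\big((T_Y\otimes T_{Y'})(x\otimes x')\big)&=(-1)^{(c+d_0-d_1)(k'-d_0')+d_1(k'+c')}\,T_Y(x)\wedge T_{Y'}(x')\\
&\doteq(-1)^{(c+d_0)k'}\,T_Y(x)\wedge T_{Y'}(x')\doteq T_{Y\sqcup Y'}\big(\Phi(x\otimes x')\big),
\end{align*}
where the last step is Proposition~\ref{prop:functor}(c).

\emph{Associativity and units.} For objects with shifts $d,d',d''$, both $\Phi\circ(\Phi\otimes\id)$ and $\Phi\circ(\id\otimes\Phi)$ send $x\otimes x'\otimes x''$ to $(-1)^{dk'+dk''+d'k''}x\wedge x'\wedge x''$. When one factor is $\emptyset[0]$, we have $\Phi(1\otimes x)=x=\Phi(x\otimes1)$.

\emph{Symmetry.} Applying $\Phi$ and then the image of the symmetrizer sends $x\otimes x'$ to $(-1)^{dk'+kk'}x'\wedge x$. Applying $\tau$ and then $\Phi$ sends it to $(-1)^{(k-d)(k'-d')+d'k}x'\wedge x$. These differ by the overall sign $(-1)^{dd'}$.
\end{proof}

\begin{thebibliography}{HLW17}

\bibitem[And26]{And}
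A.~Andreev, \emph{Homological topological quantum field theories}, arXiv:2607.09601 (2026).

\bibitem[Arc10]{Arc}
J.~Archibald, \emph{The multivariable Alexander polynomial on tangles}, Ph.D. thesis, University of Toronto, 2010.

\bibitem[Ber66]{Ber}
F.~A. Berezin, \emph{The method of second quantization}, Academic Press, 1966.

\bibitem[Don99]{Don}
S.~K. Donaldson, \emph{Topological field theories and formulae of Casson and Meng--Taubes}, Geom. Topol. Monogr. \textbf{2} (1999), 87--102.

\bibitem[FM15]{FM}
V.~Florens and G.~Massuyeau, \emph{A functorial extension of the abelian Reidemeister torsions of three-manifolds}, Enseign. Math. \textbf{61} (2015); arXiv:1403.4050.

\bibitem[FN91]{FN}
C.~Frohman and A.~Nicas, \emph{The Alexander polynomial via topological quantum field theory}, Differential geometry, global analysis, and topology (Halifax, 1990), CMS Conf. Proc. \textbf{12}, 27--40.

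\bibitem[Hal16]{Hal}
I.~Halacheva, \emph{Alexander type invariants of tangles}, arXiv:1611.09280 (2016).

\bibitem[Hat02]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HLW17]{HLW}
J.~Hom, T.~Lidman, and L.~Watson, \emph{The Alexander module, Seifert forms, and categorification}, J. Topol. \textbf{10} (2017); arXiv:1501.04866.

\bibitem[Juh06]{Juh}
A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[Ker03]{Ker}
T.~Kerler, \emph{Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory}, Canad. J. Math. \textbf{55} (2003), 766--821.

\bibitem[Les98]{Les}
C.~Lescop, \emph{A sum formula for the Casson--Walker invariant}, Invent. Math. \textbf{133} (1998), 613--681.

\bibitem[MR26]{MR}
A.~Manion and E.~Rutter, \emph{A symmetric monoidal Frohman--Nicas TQFT for sutured manifolds}, arXiv:2602.13552 (2026).

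\bibitem[Pet18]{Pet}
I.~Petkova, \emph{The decategorification of bordered Heegaard Floer homology}, J. Symplectic Geom. \textbf{16} (2018); arXiv:1212.4529.

\bibitem[Zar09]{Zar}
R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106 (2009).

\end{thebibliography}

\end{document}
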